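\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dit}{dit}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Von Neumann Entropy Counts Distinctions\\ up to an Optimal Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ellerman showed that the logical entropy created by a projective measurement is the sum of the absolute squares of the coherences that it erases. He remarked that von Neumann entropy seems to obey no such law. We determine how nearly it does. Given any state and any projective measurement with $n$ outcomes, we assign a nonnegative weight to each pair of outcomes. For \textit{every} coarse-graining of the measurement, the increase in von Neumann entropy equals the total weight of the pairs it distinguishes, up to a factor $O(\log n)$. This factor depends on neither the state nor the dimension, and its order is optimal. For pure states the best factor lies between $\frac12\log_2n$ and $\frac12\log_2n+2$. For the Tsallis entropy of order $q>1$ the factor $\max\{q-1,1/(q-1)\}$ suffices, which is Ellerman's identity at $q=2$. As a consequence, the entanglement entropies of every pure fermionic Gaussian state on $n$ regions form a graph cut function up to a factor $O(\log n)$.
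\end{abstract}

\tableofcontents

\section{Introduction}

Logical information theory measures information by counting the pairs that a partition separates. Its link to quantum measurement is the fundamental theorem of Ellerman (\cite{ell:entropy}; \cite[Theorem 2]{ell:newlight}): when a pure state is measured, the resulting logical entropy $1-\tr[\hat\rho^{2}]$ is the sum of the absolute squares of the erased entries of the density matrix. The same identity gives the increase in logical entropy for a mixed state (\cite{tamir}; \cite{ell:partitional}). Thus each pair of outcomes carries a fixed weight, and every coarse-graining of a measurement collects the weights of the pairs that it distinguishes.

A footnote accompanying that theorem in \cite{ell:newlight} suggests that von Neumann entropy has no comparable description. Earlier work bears on this question in three ways.

First, Gao and Rouz\'{e} \cite{gao} compare relative entropy with a quadratic form. This bounds the entropy increase by a weighted sum of squares of the erased entries; see also Nasreddine \cite{nasreddine} for two blocks. The weights there depend on the post-measurement state, so they change from one coarse-graining to the next.

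Second, one can take the sum $\delta$ of the absolute squares of the erased entries of $\sqrt\rho$. This is the skew-information coherence \cite{yu}, and it is also the error probability of a pretty good measurement (see, e.g., \cite{lee}). The entropy increase is a conditional entropy \cite{coles}, and standard arguments, with Fano's inequality for the upper bound, place it between $\delta$ and $\delta\ln(en/\delta)$. The bounds of Gioev and Klich \cite{gioev} for free fermions are of a similar kind. Here the weights are fixed, but the ratio of the entropy increase to $\delta$ is unbounded even for a qubit.

Third, on two-block partitions the entropy increase is a symmetric submodular function \cite{ahp}. Devanur, Dughmi, Schwartz, Sharma and Singh \cite{devanur} showed that every such function is a graph cut function up to a factor $n-1$, and that some require a factor $n/4$.

Our main result, Theorem~\ref{thm:main}, gives explicit fixed weights that describe the von Neumann entropy increase up to a factor $O(\log n)$. It covers all partitions, all mixed states, and outcomes of arbitrary degeneracy. No choice of weights improves the order $\log n$. For pure states, Theorem~\ref{thm:pure} finds the best factor to within an additive $2$. Theorem~\ref{thm:tsallis} and the lower bound (\ref{eq:lower}) show that von Neumann entropy is the borderline case among the Tsallis entropies. The best factor is bounded for $q>1$, logarithmic in $n$ for $q=1$, and at least of order $n^{1-q}$ for $q<1$.

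\section{Partitions and the L\"{u}ders mixture operation}

Let $U=\{1,\dots,n\}$ with $n\geq2$. For a partition $\pi$ of $U$, the set $\dit(\pi)$ of \textit{distinctions} consists of the ordered pairs $(j,k)$ with $j$ and $k$ in different blocks. The partition into singletons is $\mathbf{1}_U$.

Let $P_1,\dots,P_n$ be orthogonal projections, of any ranks, that sum to the identity $I$ on a finite-dimensional Hilbert space $V$. Write $P_B=\sum_{j\in B}P_j$ and $X_{jk}=P_jXP_k$. The \textit{L\"{u}ders mixture operation} of the measurement coarse-grained by $\pi$ is
\[
E_\pi(X)=\sum_{B\in\pi}P_BXP_B .
\]
We call $T$ \textit{block diagonal} if $E_\pi(T)=T$. The map $E_\pi$ is positive, unital and trace preserving. It satisfies $E_\pi(TXT')=TE_\pi(X)T'$ for block diagonal $T,T'$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The sum of the absolute squares of the entries of $X$ erased by $\pi$ is
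\[
d_\pi(X)=\|X-E_\pi(X)\|_2^2=\sum_{(j,k)\in\dit(\pi)}\|X_{jk}\|_2^2 .
\]
This is the squared distance from $X$ to the block diagonal operators, so $\sqrt{d_\pi}$ is a seminorm bounded by $\|\cdot\|_2$. If $\Omega=\sum_{B\in\pi}\pm P_B$ has independent fair signs, then expanding in blocks gives
\begin{equation}
\mathbb{E}\,\|[\Omega,X]\|_2^2=2\,d_\pi(X).\label{eq:signs}
\end{equation}

For $q>0$, $q\neq1$, the \textit{Tsallis entropy} of a density matrix is $S_q(\rho)=(1-\tr[\rho^q])/(q-1)$. The case $q=2$ is logical entropy. The limit at $q=1$ is the von Neumann entropy $S_1(\rho)=S(\rho)=-\tr[\rho\ln\rho]$, and we use the same formula for $S$ on all positive operators. The entropy created by the coarse-grained measurement is
\[
\Delta_q(\pi)=S_q(E_\pi(\rho))-S_q(\rho).
\]
In this notation the fundamental theorem says that $\Delta_2(\pi)=d_\pi(\rho)$.

Suppose $\rho=|\psi\rangle\langle\psi|$ is pure, and put $p_j=\|P_j\psi\|^2$ and $p_B=\sum_{j\in B}p_j$. The nonzero eigenvalues of $E_\pi(\rho)$ are the nonzero $p_B$. So $\Delta_q(\pi)$ is then the classical entropy of the block probabilities.

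\section{What is a count of distinctions?}

Given weights $w_{jk}\geq0$ for $j\neq k$, put $w(\pi)=\sum_{(j,k)\in\dit(\pi)}w_{jk}$. We say that a function $F$ on partitions \textit{counts distinctions within the factor} $\alpha$ if there are weights such that
\[
w(\pi)\leq F(\pi)\leq\alpha\,w(\pi)\qquad\text{for all partitions }\pi\text{ of }U.
\]
The weights may not depend on $\pi$. Let $\alpha_q(n)$ be the infimum of the factors that work for $\Delta_q$ for all choices of $V$, $\rho$ and $P_1,\dots,P_n$. The fundamental theorem gives $\alpha_2(n)=1$.

There is a simple lower bound. Color the points of $U$ independently with two equally likely colors. Each pair is separated with probability $\frac12$, so some $\pi$ with at most two blocks has $w(\pi)\geq\frac12w(\mathbf{1}_U)$. For that partition, $F(\mathbf{1}_U)\leq2\alpha F(\pi)$. Now take a pure state with all $p_j=1/n$. The entropy of two blocks is largest at probabilities $(\frac12,\frac12)$, so
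\begin{equation}
\alpha_1(n)\geq\tfrac12\log_2n,\qquad\alpha_q(n)\geq\frac{n^{1-q}-1}{2\,(2^{1-q}-1)}\quad(q\neq1).\label{eq:lower}
\end{equation}

There is also a sense in which Ellerman's doubt is justified. The diagonal and the erased entries of $\rho$ do not determine $\Delta_1$ within any constant factor. Take $\pi=\{\{1\},\{2,3\}\}$ and
\[
\rho=\frac13\begin{pmatrix}1&0&s\\0&1&c\\s&c&1\end{pmatrix},\qquad s^2+c^2\leq1.
\]
The eigenvalues are $\frac13$ and $\frac13(1\pm\sqrt{s^2+c^2})$ before the measurement, and $\frac13$ and $\frac13(1\pm c)$ after it. As $s\downarrow0$, we get $\Delta_1(\pi)\sim\frac13s^2$ if $c=0$, but $\Delta_1(\pi)\sim\frac13s^2\ln(1/s)$ if $c=\sqrt{1-s^2}$. The entry $c$ is not erased. So the weight of a weak coherence must depend on the strong coherences elsewhere in the matrix. The weights of Theorem~\ref{thm:main} are built in this way.

\section{Tsallis entropy at the classical and quantum level}

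\subsection{The classical case}

For $q>1$ the problem reduces to a comparison of two functions of numbers $\lambda,\mu\geq0$:
\[
b(\lambda,\mu)=\frac{\lambda^q-q\lambda\mu^{q-1}+(q-1)\mu^q}{q-1},\qquad a(\lambda,\mu)=(\lambda^{q/2}-\mu^{q/2})^2 .
\]
We claim that
\begin{equation}
\min\{1,\tfrac1{q-1}\}\,a\leq b\leq\max\{1,\tfrac1{q-1}\}\,a.\label{eq:scalar}
\end{equation}
This is immediate if $\lambda\mu=0$. Otherwise we may take $\mu=1$ by homogeneity. With $y=\lambda^{q/2}$ and $\theta=2/q-1\in(-1,1)$,
\begin{align*}
(q-1)b-a&=2\left[\lambda^{q/2}-1-\tfrac q2(\lambda-1)\right],\\
(q-1)(b-a)&=qy\left[1+\theta(y-1)-y^\theta\right].
\end{align*}
If $q\leq2$, Bernoulli's inequality shows that the first line is $\leq0$ and the second is $\geq0$. If $q\geq2$, both signs are reversed. This proves (\ref{eq:scalar}).

\subsection{The quantum case}

We pass to matrices by averaging over the overlaps of two eigenbases, a standard device (see, e.g., \cite{nussbaum}).

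\begin{theorem}\label{thm:tsallis}
For every $q>1$, every density matrix $\rho$ and every partition $\pi$,
\[
\min\{1,\tfrac1{q-1}\}\,d_\pi(\rho^{q/2})\leq\Delta_q(\pi)\leq\max\{1,\tfrac1{q-1}\}\,d_\pi(\rho^{q/2}).
\]
Neither constant can be improved uniformly in $n$. In particular, $\alpha_q(n)\leq\max\{q-1,1/(q-1)\}$.
\end{theorem}

\begin{proof}
For $\sigma\geq0$ put $D_q(\rho,\sigma)=\tr[\rho^q-q\rho\sigma^{q-1}+(q-1)\sigma^q]/(q-1)$. Let $(\lambda_l,u_l)$ and $(\mu_m,v_m)$ be the eigenvalues and orthonormal eigenvectors of $\rho$ and $\sigma$. Then
\begin{align*}
D_q(\rho,\sigma)&=\sum_{l,m}|\langle u_l|v_m\rangle|^2\,b(\lambda_l,\mu_m),\\
\|\rho^{q/2}-\sigma^{q/2}\|_2^2&=\sum_{l,m}|\langle u_l|v_m\rangle|^2\,a(\lambda_l,\mu_m).
\end{align*}
So these two quantities are related as in (\ref{eq:scalar}), and so are their minima over block diagonal $\sigma\geq0$. For such $\sigma$ we have $D_q(\rho,\sigma)=\Delta_q(\pi)+D_q(E_\pi(\rho),\sigma)$. Hence the first minimum is $\Delta_q(\pi)$, attained at $\sigma=E_\pi(\rho)$. The second is $d_\pi(\rho^{q/2})$, attained at $\sigma^{q/2}=E_\pi(\rho^{q/2})$.

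For sharpness, let $\psi$ be the uniform superposition in $\mathbb{C}^n$ and take $\pi=\mathbf{1}_U$. As $n\to\infty$, the ratio $\Delta_q(\pi)/d_\pi(\rho^{q/2})$ behaves as follows:
\begin{align*}
\frac{1-n^{1-q}}{(q-1)(1-1/n)}&\to\frac1{q-1}&&\text{for }\rho=|\psi\rangle\langle\psi|,\\
\frac{n-1-n(1-1/n)^q}{(q-1)(1-1/n)}&\to1&&\text{for }\rho=\frac{I-|\psi\rangle\langle\psi|}{n-1}.\qedhere
\end{align*}
\end{proof}

At $q=2$ the two bounds coincide and give the fundamental theorem. As $q\downarrow1$ the upper bound is lost, and the lower bound becomes the inequality mentioned in the Introduction:
\begin{equation}
d_\pi(\sqrt\rho)\leq\Delta_1(\pi).\label{eq:root}
\end{equation}

\section{Shannon entropy and von Neumann entropy}

\subsection{The classical case}

For a pure state, $\Delta_1(\pi)$ is the Shannon entropy $H(\pi)=\sum_Bp_B\ln(1/p_B)$. Likewise $\Delta_2(\pi)$ is the logical entropy
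\[
h(\pi)=\sum_Bp_B(1-p_B)=\sum_{(j,k)\in\dit(\pi)}p_jp_k .
\]
Outcomes of probability zero can be discarded. We use the known inequality \cite{harremoes}
\begin{equation}
H(\pi)\geq(2\ln2)\,h(\pi).\label{eq:HT}
\end{equation}
For two blocks it is the familiar bound $H(p,1-p)\geq4p(1-p)\ln2$. The general case follows by induction. Indeed, splitting off a block of probability $p$ gives $H=H(p,1-p)+(1-p)H'$ and $h=2p(1-p)+(1-p)^2h'$, where $H'$ and $h'$ refer to the remaining blocks, renormalized.

The logical weights $p_jp_k$ undervalue rare outcomes, so we add a correction for those with $p_j<1/n$. Write $\ln_+x=\max\{\ln x,0\}$.

\begin{theorem}\label{thm:pure}
For every pure state, $\Delta_1$ counts distinctions within the factor $\frac12\log_2n+2$, with weights proportional to
\[
v_{jk}=p_jp_k\left(1+\frac{\ln_+(1/(np_j))}{1+\ln n}\right).
\]
When all $p_j=1/n$, no weights achieve a factor below $\frac12\log_2n$.
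\end{theorem}

\begin{proof}
The last statement was shown in deriving (\ref{eq:lower}). Put
\[
\gamma_B=\sum_{j\in B}p_j\ln_+\frac1{np_j},\qquad g(\pi)=\sum_{B\in\pi}(1-p_B)\gamma_B ,
\]
so that $v=h+g/(1+\ln n)$ as functions of $\pi$.

We have $\ln_+(1/(np_j))\leq\ln(1/p_B)+\ln_+(p_B/(np_j))$. Also $p\ln_+(x/p)\leq x/e$ for $p,x>0$. Hence $\gamma_B\leq p_B\ln(1/p_B)+p_B/e$, and so $g\leq H+h/e$.

In the other direction,
\[
p_B\ln(1/p_B)\leq\sum_{j\in B}p_j\ln(1/p_j)\leq\gamma_B+p_B\ln n .
\]
Multiply this by $1-p_B$, add the inequality $p_B^2\ln(1/p_B)\leq p_B(1-p_B)$, and sum over $B$. The result is $H\leq g+(1+\ln n)h$. Together with (\ref{eq:HT}), these bounds give
\[
H\leq(1+\ln n)\,v\leq\left(1+\frac{\ln n+1+1/e}{2\ln2}\right)H\leq\left(\tfrac12\log_2n+2\right)H,
\]
since $1+1/e<2\ln2$.
\end{proof}

\subsection{The quantum case}

For a mixed state the correction is built one scale at a time. Fix $t>0$. For each $j\neq k$, take the singular value decomposition of $(\sqrt\rho)_{jk}$ and keep the terms whose singular value is at most $\sqrt t/(4n)$. Let $W_t$ be the sum of all the kept terms, and put $L_t=\sqrt\rho-W_t$. Thus $W_t$ holds the coherences that are \textit{weak} at the scale $t$, and $L_t$ holds everything else.

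Both operators are Hermitian, because $(\sqrt\rho)_{kj}$ is the adjoint of $(\sqrt\rho)_{jk}$. A unit vector $u$ satisfies $\sum_j\|P_ju\|\leq\sqrt n$, so
\begin{equation}
\|W_t\|\leq n\cdot\frac{\sqrt t}{4n}=\frac{\sqrt t}{4}.\label{eq:weak}
\end{equation}
We now measure $\rho+tI$ relative to the part that is not weak:
\[
Z_t=(L_t-i\sqrt t\,I)^{-1}(\rho+tI)(L_t+i\sqrt t\,I)^{-1}.
\]
This is a piecewise continuous function of $t$. No partition enters its definition.

\begin{theorem}\label{thm:main}
Let $\rho$ be any density matrix, let $\Lambda=1+2\ln(4n)$, and for $j\neq k$ put
\[
v_{jk}=\|(\sqrt\rho)_{jk}\|_2^2+\frac1\Lambda\int_0^\infty\|(Z_t)_{jk}\|_2^2\,dt .
\]
These weights are finite, and for every partition $\pi$,
\[
\frac{v(\pi)}{174}\leq S(E_\pi(\rho))-S(\rho)\leq100\,\Lambda\,v(\pi).
\]
Thus $\Delta_1$ counts distinctions within the factor $c_n=17400\,\Lambda$, and $\alpha_1(n)=\Theta(\log n)$.
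\end{theorem}

The proof occupies the next section. It writes the entropy increase as an integral over $t$ and compares the integrand with $d_\pi(Z_t)$. The comparison is direct when $L_t$ is block diagonal for $\pi$. In general, the part of $L_t$ that $\pi$ erases causes an error. We bound that error by \textit{counting} its large singular values and summing the squares of the others. Each singular value then contributes only logarithmically after integration.

\section{From one scale to all scales}

Throughout this section $\pi$ is fixed. We abbreviate $E=E_\pi$ and $d=d_\pi$, and write $A^{-\dagger}=(A^\dagger)^{-1}$. We repeatedly use the fact that $\|(R+iI)^{-1}\|\leq1$ for Hermitian $R$.

\subsection{Two integrals for the entropy increase}

We start with two standard facts about perturbations of low rank.

\begin{lemma}\label{lem:rank}
(a) If $X=X_1+X_2$ and $\rank X_1\leq r$, then $\|X\|_2^2\leq r\|X\|^2+\|X_2\|_2^2$.

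(b) If $X,X'\geq I$, then $|\tr[X^{-1}]-\tr[X'^{-1}]|\leq\rank(X-X')$.
\end{lemma}

\begin{proof}
(a) Let $\Pi$ project onto the range of $X_1$. Then $\|\Pi X\|_2^2\leq r\|X\|^2$ and $(I-\Pi)X=(I-\Pi)X_2$.

(b) The operator $X^{-1}-X'^{-1}=X^{-1}(X'-X)X'^{-1}$ lies between $-I$ and $I$ and has the same rank as $X-X'$.
\end{proof}

For $X\geq I$ define
\[
\cI(X)=\ln\det E(X)-\ln\det X,\qquad\cJ(X)=\tr[X^{-1}]-\tr[E(X)^{-1}].
\]
Both integrate to the entropy increase. We will bound $\cI$ from below. For the upper bound we use $\cJ$, because it changes little under perturbations of low rank.

\begin{lemma}\label{lem:IJ}
For every density matrix $\rho$,
\begin{equation}
\Delta_1(\pi)=\int_0^\infty\cI(I+\rho/t)\,dt=\int_0^\infty\cJ(I+\rho/t)\,dt.\label{eq:integrals}
\end{equation}
Moreover, if $X=A^\dagger A\geq I$, then:

(a) $0\leq\cJ(X)\leq2\,\cI(X)$;

(b) $\cI(X)\leq\|AT-(AT)^{-\dagger}\|_2^2$ for every invertible block diagonal $T$;

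(c) there are a unitary $Q$ and a block diagonal $T_0$ with $\|T_0\|\leq1$ such that $\|AT_0-Q\|_2^2\leq\cI(X)$.
\end{lemma}

\begin{proof}
For $\lambda\geq0$ and $\tau\to\infty$,
\begin{align*}
\int_0^\tau\ln(1+\lambda/t)\,dt&=\lambda\ln\tau+\lambda-\lambda\ln\lambda+o(1),\\
\int_0^\tau\left[1-(1+\lambda/t)^{-1}\right]dt&=\lambda\ln\tau-\lambda\ln\lambda+o(1).
\end{align*}
Sum over the eigenvalues of $E(\rho)$ and subtract the sum over those of $\rho$. The terms linear in $\lambda$ cancel, which gives (\ref{eq:integrals}).

Put $\hat X=E(X)\geq I$ and $K=\hat X^{-1/2}X\hat X^{-1/2}$. Let $K$ have eigenvalues $\kappa_l$ and orthonormal eigenvectors $u_l$. Since $\tr K=\tr[\hat X^{-1}E(X)]=\dim V$,
\begin{equation}
\cI(X)=-\ln\det K=\sum_l(\kappa_l-1-\ln\kappa_l).\label{eq:kappa}
\end{equation}

(a) In the same way, $\tr[\hat X^{-1}K]=\tr[\hat X^{-1}]$. Therefore
\[
\cJ(X)=\tr[\hat X^{-1}(K^{-1}+K-2I)]=\sum_l\langle u_l|\hat X^{-1}|u_l\rangle\,\frac{(\kappa_l-1)^2}{\kappa_l}\geq0 .
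\]
We have $\hat X^{-1}\leq I$, and $X\geq I$ gives $\hat X^{-1}\leq K$. So the $l$th term is at most $(\kappa_l-1)^2/\max\{1,\kappa_l\}$. Now use (\ref{eq:kappa}) and
\[
\kappa-1-\ln\kappa=\int_1^\kappa\frac{y-1}{y}\,dy\geq\frac{(\kappa-1)^2}{2\max\{1,\kappa\}} .
\]

(b) The difference $\ln\det E(X)-\ln\det X$ is unchanged when $X$ is replaced by $T^\dagger XT$. Also $\ln\det E(T^\dagger XT)\leq\tr[T^\dagger XT-I]$. If $s_l$ are the singular values of $AT$, it follows that
\[
\cI(X)\leq\sum_l(s_l^2-1-\ln s_l^2)\leq\sum_l(s_l-s_l^{-1})^2=\|AT-(AT)^{-\dagger}\|_2^2 .
\]

(c) Take $T_0=\hat X^{-1/2}$ and the polar decomposition $AT_0=QK^{1/2}$. Then $\|AT_0-Q\|_2^2=\sum_l(\sqrt{\kappa_l}-1)^2$. This is at most (\ref{eq:kappa}), because
\[
\kappa-1-\ln\kappa-(\sqrt\kappa-1)^2=2(\sqrt\kappa-1-\ln\sqrt\kappa)\geq0.\qedhere
\]
\end{proof}

\subsection{The comparison at one scale}

The next lemma is the main step. The scale has been normalized to $t=1$.

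\begin{lemma}\label{lem:scale}
Let $R=L+W$ with $L,W$ Hermitian and $\|W\|\leq\frac14$. Suppose that
\[
L-E(L)=Y_1+Y_2
\]
with $Y_1,Y_2$ Hermitian. Suppose also that $Y_1$ is a sum of $r$ operators $|u\rangle\langle u'|$, where $u$ lies in the range of some $P_j$ and $u'$ in the range of some $P_k$. Put
\[
\varepsilon=r+\|Y_2\|_2^2,\qquad X=I+R^2,\qquad Z=(L-iI)^{-1}X(L+iI)^{-1}.
\]
Then
\[
\cJ(X)\leq100\,(d(Z)+\varepsilon)\qquad\text{and}\qquad d(Z)\leq144\,(\cI(X)+\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $Y=Y_1+Y_2$, $A=R+iI$ and $A_0=E(L)+iI$, and define
\[
M=I+WA_0^{-1},\qquad N=I+W(L+iI)^{-1}.
\]
Then $A_0$ is block diagonal, and
\[
X=A^\dagger A,\qquad Z=N^\dagger N,\qquad A=MA_0+Y .
\]
The singular values of $M$ and $N$ lie in $[\frac34,\frac54]$. We compare each of $d(Z)$, $\cJ(X)$ and $\cI(X)$ with the number $x=d(M^\dagger M)$.

\medskip\noindent\textit{Step 1: $d(Z)$ is close to $x$.} We have $\|N-M\|\leq\frac12$ and
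\[
N-M=-W(L+iI)^{-1}(Y_1+Y_2)A_0^{-1}.
\]
By Lemma~\ref{lem:rank}(a), $\|N-M\|_2^2\leq\frac14r+\frac1{16}\|Y_2\|_2^2\leq\frac14\varepsilon$. Hence
\begin{equation}
\bigl|\sqrt{d(Z)}-\sqrt x\,\bigr|\leq\|N^\dagger N-M^\dagger M\|_2\leq\tfrac52\|N-M\|_2\leq\tfrac54\sqrt\varepsilon.\label{eq:close}
\end{equation}

\medskip\noindent\textit{Step 2: the upper bound on $\cJ(X)$.} First we remove $Y_1$. Put
\[
A'=R-Y_1+iI=MA_0+Y_2,\qquad X'=A'^\dagger A'=I+(R-Y_1)^2 .
\]
The difference $X-X'=Y_1R+(R-Y_1)Y_1$ is a sum of $2r$ operators of the forms $|u\rangle\langle y|$ and $|y\rangle\langle u|$. In each of them, $u$ lies in the range of $P_B$ for a single block $B$. The map $E$ sends such an operator to $|u\rangle\langle P_By|$ or $|P_By\rangle\langle u|$. So both $X-X'$ and $E(X)-E(X')$ have rank at most $2r$. Lemmas~\ref{lem:rank}(b) and \ref{lem:IJ}(a) give
\begin{equation}
\cJ(X)\leq4r+\cJ(X')\leq4r+2\,\cI(X').\label{eq:remove}
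\end{equation}

Next let $C=E(M^\dagger M)^{-1/2}$ and $T=A_0^{-1}C$. Both are block diagonal, and
\[
\|C\|\leq\tfrac43,\qquad\|T\|\leq\tfrac43,\qquad\|(MC)^{-1}\|\leq\tfrac54\cdot\tfrac43=\tfrac53 .
\]
We have the three identities
\begin{align*}
A'T-MC&=Y_2T,\\
MC-(MC)^{-\dagger}&=M^{-\dagger}\left(M^\dagger M-E(M^\dagger M)\right)C,\\
(MC)^{-1}-(A'T)^{-1}&=(MC)^{-1}Y_2A'^{-1}.
\end{align*}
Their right sides have Hilbert--Schmidt norms at most $\frac43\|Y_2\|_2$, $\frac{16}9\sqrt x$ and $\frac53\|Y_2\|_2$, respectively. Adding the first two identities to the adjoint of the third gives $A'T-(A'T)^{-\dagger}$. So by Lemma~\ref{lem:IJ}(b) and the Cauchy--Schwarz inequality,
\[
\cI(X')\leq\left(2\sqrt x+3\|Y_2\|_2\right)^2\leq13\left(x+\|Y_2\|_2^2\right).
\]
With (\ref{eq:remove}) this gives $\cJ(X)\leq26(x+\varepsilon)$. By (\ref{eq:close}), $x\leq\frac{41}{16}(d(Z)+\varepsilon)$. The first claim follows, since $26\cdot\frac{57}{16}<100$.

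\medskip\noindent\textit{Step 3: the lower bound on $\cI(X)$.} Take $T_0$ and $Q$ from Lemma~\ref{lem:IJ}(c) for the operator $A$, and put $G=M^{-1}Q$. Then $\|G\|\leq\frac43$ and $\|G^{-1}\|\leq\frac54$. Since $A=MA_0+Y$,
\[
G=A_0T_0+M^{-1}Y_1T_0+M^{-1}\left(Y_2T_0+Q-AT_0\right).
\]
The first term is block diagonal. The second has rank at most $r$. The third has Hilbert--Schmidt norm at most $\frac43(\|Y_2\|_2+\sqrt{\cI(X)})$.

Let $\Omega=\sum_{B\in\pi}\pm P_B$. It commutes with the first term, and $\|[\Omega,G]\|\leq\frac83$. So Lemma~\ref{lem:rank}(a) gives
\[
\|[\Omega,G]\|_2^2\leq\tfrac{64}9\left(2r+\bigl(\|Y_2\|_2+\sqrt{\cI(X)}\bigr)^2\right)\leq\tfrac{128}9\,(\cI(X)+\varepsilon).
\]
Because $Q$ is unitary, $M^\dagger M=G^{-\dagger}G^{-1}$. Also $[\Omega,G^{-1}]=-G^{-1}[\Omega,G]G^{-1}$. By the product rule for commutators,
\[
\|[\Omega,M^\dagger M]\|_2\leq2\|G^{-1}\|^3\,\|[\Omega,G]\|_2\leq4\,\|[\Omega,G]\|_2 .
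\]
Averaging over the signs by (\ref{eq:signs}) yields
\[
x\leq\tfrac12\cdot16\cdot\tfrac{128}9\,(\cI(X)+\varepsilon)\leq114\,(\cI(X)+\varepsilon).
\]
The second claim now follows from (\ref{eq:close}), since $\sqrt{114}+\frac54<12$.
\end{proof}

\subsection{Adding up the scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s_1,s_2,\dots$ list, with multiplicity, the nonzero singular values of all the operators $(\sqrt\rho)_{jk}$ with $(j,k)\in\dit(\pi)$. Then $\sum_ls_l^2=d(\sqrt\rho)$.

Fix $t>0$ and put $L=L_t/\sqrt t$ and $W=W_t/\sqrt t$. By (\ref{eq:weak}), $\|W\|\leq\frac14$. In the notation of Lemma~\ref{lem:scale}, we then have $X=I+\rho/t$ and $Z=Z_t$.

The operator $L-E(L)$ is the sum of the singular value terms with $s_l>\sqrt t/(4n)$, divided by $\sqrt t$. Let $Y_1$ collect those with $s_l>\sqrt t$, and let $Y_2$ collect the others. Both are Hermitian because $\dit(\pi)$ is symmetric. So Lemma~\ref{lem:scale} applies with
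\[
\varepsilon_t=\sum_{l\,:\,t<16n^2s_l^2}\min\{1,s_l^2/t\}.
\]
The integral of this error is
\[
\int_0^\infty\varepsilon_t\,dt=\sum_l\left(s_l^2+\int_{s_l^2}^{16n^2s_l^2}\frac{s_l^2}{t}\,dt\right)=\Lambda\,d(\sqrt\rho).
\]
Put $z=\int_0^\infty d(Z_t)\,dt$, so that $v(\pi)=d(\sqrt\rho)+z/\Lambda$. Integrating the two inequalities of Lemma~\ref{lem:scale} and using (\ref{eq:integrals}) gives
\[
\Delta_1(\pi)\leq100\left(z+\Lambda\,d(\sqrt\rho)\right),\qquad z\leq144\left(\Delta_1(\pi)+\Lambda\,d(\sqrt\rho)\right).
\]
The first inequality says that $\Delta_1(\pi)\leq100\,\Lambda\,v(\pi)$. The second, together with (\ref{eq:root}) and $\Lambda\geq1+2\ln8>5$, gives
\[
v(\pi)\leq\left(1+\tfrac{144}5+144\right)\Delta_1(\pi)\leq174\,\Delta_1(\pi).
\]
Taking $\pi=\mathbf{1}_U$ shows that every weight is finite. The weights $v_{jk}/174$ achieve the factor $c_n$, and (\ref{eq:lower}) supplies the lower bound of the same order.
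\end{proof}

\section{Entropy inequalities, side information and free fermions}

The first consequence carries linear inequalities over from classical logical entropy to von Neumann entropy.

\begin{corollary}
Let $a_\pi,b_\pi\geq0$. Suppose that $\sum_\pi a_\pi h(\pi)\leq\sum_\pi b_\pi h(\pi)$ for every probability distribution on $U$. Then, for every state and every projective measurement with $n$ outcomes,
\[
\sum_\pi a_\pi\Delta_1(\pi)\leq c_n\sum_\pi b_\pi\Delta_1(\pi).
\]
\end{corollary}

\begin{proof}
Apply the hypothesis to the uniform distribution on $\{j,k\}$. It shows that the partitions distinguishing $j$ from $k$ have total $a$-coefficient at most their total $b$-coefficient. So $\sum a_\pi w(\pi)\leq\sum b_\pi w(\pi)$ for all nonnegative weights, and Theorem~\ref{thm:main} applies.
\end{proof}

Next let a random element $j$ of $U$ be correlated with a finite-dimensional quantum system $V'$. The joint state is given by operators $\sigma_j\geq0$ on $V'$ of total trace $1$. Put $\sigma_B=\sum_{j\in B}\sigma_j$. The conditional entropy of the block containing $j$, given the quantum system, is
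\[
H(\pi\,|\,V')=\sum_{B\in\pi}S(\sigma_B)-S(\sigma_U).
\]

\begin{corollary}
The function $\pi\mapsto H(\pi\,|\,V')$ counts distinctions within the factor $c_n$, whatever the dimension of $V'$.
\end{corollary}

\begin{proof}
We use the usual block Gram matrix. Let $V$ be the direct sum of $n$ copies of $V'$, with coordinate projections $P_j$. Let $\Phi:V\to V'$ be the row $(\sqrt{\sigma_1},\dots,\sqrt{\sigma_n})$, and put $\rho=\Phi^\dagger\Phi$. Then $P_B\rho P_B$ has the same nonzero eigenvalues as $\Phi P_B\Phi^\dagger=\sigma_B$. Hence $H(\pi\,|\,V')=\Delta_1(\pi)$.
\end{proof}

Finally, Singha Roy, Santalla, Sierra and Rodr\'{\i}guez-Laguna \cite{singha} approximate the entanglement entropy of each subsystem of a many-body state by a sum of nonnegative \textit{link strengths} across its boundary. They study the accuracy of this representation numerically for free fermions. Theorem~\ref{thm:main} gives a worst-case guarantee for all fermionic Gaussian states.

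\begin{corollary}
Divide the finitely many modes of a fermionic Gaussian state, pure or mixed, into $n$ regions of any sizes. Let $\mathcal{S}(B)$ be the von Neumann entropy of the union of the regions in $B\subseteq U$. Then the total correlation
\[
\pi\mapsto\sum_{B\in\pi}\mathcal{S}(B)-\mathcal{S}(U)
\]
counts distinctions within the factor $c_n$. If the state is pure, there are link strengths $J_{jk}=J_{kj}\geq0$ such that
\[
\sum_{j\in B,\,k\notin B}J_{jk}\leq\mathcal{S}(B)\leq c_n\sum_{j\in B,\,k\notin B}J_{jk}\qquad\text{for all }B\subseteq U.
\]
\end{corollary}

\begin{proof}
Let $\xi_1,\dots,\xi_{2m}$ be the Majorana operators of the $m$ modes, normalized by $\xi_a^2=I$. The matrix $\Gamma_{ab}=\frac12\langle\xi_a\xi_b\rangle$ is positive and has trace $m$. Let $P_j$ project onto the Majorana indices of region $j$. The standard entropy formula for Gaussian states \cite{vidal} reads $\mathcal{S}(B)=S(P_B\Gamma P_B)$. So the total correlation is $m\Delta_1(\pi)$ for $\rho=\Gamma/m$, and Theorem~\ref{thm:main} provides weights $w_{jk}$ for it. For a pure state and $\pi=\{B,U\setminus B\}$, the total correlation equals $2\mathcal{S}(B)$. Take $J_{jk}=\frac12(w_{jk}+w_{kj})$.
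\end{proof}

The logarithm is needed here too. Suppose that link strengths achieve a factor $\alpha$. A random two-coloring of the regions shows that $\sum_j\mathcal{S}(\{j\})\leq4\alpha\max_B\mathcal{S}(B)$. For one fermion spread uniformly over $n$ modes, the left side is at least $\ln n$ and every $\mathcal{S}(B)$ is at most $\ln2$. Hence $\alpha\geq\frac14\log_2n$. For the $n$-qubit GHZ state the same inequality gives $\alpha\geq n/4$, so the corollary does not extend to arbitrary many-body states.

\section{Concluding remark}

The logical entropy created by a measurement is exactly a weighted count of the distinctions that the measurement makes. The von Neumann entropy it creates is such a count up to a factor of order $\log n$, for every state and in every dimension, and that order cannot be reduced. Two questions remain. We have not optimized the constants in Theorem~\ref{thm:main}, and we do not know whether the leading term $\frac12\log_2n$ for pure states also holds for mixed states. For $q<1$ we have proved only the lower bound of order $n^{1-q}$.

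\begin{thebibliography}{99}

\bibitem{ahp}Audenaert, Koenraad, Fumio Hiai, and D\'{e}nes Petz. 2010. ``Strongly Subadditive Functions.'' \textit{Acta Mathematica Hungarica} 128: 386--94.

\bibitem{coles}Coles, Patrick J. 2012. ``Unification of Different Views of Decoherence and Discord.'' \textit{Physical Review A} 85: 042103.

\bibitem{devanur}Devanur, Nikhil R., Shaddin Dughmi, Roy Schwartz, Ankit Sharma, and Mohit Singh. 2013. ``On the Approximation of Submodular Functions.'' arXiv:1304.4948.

\bibitem{ell:entropy}Ellerman, David. 2018. ``Logical Entropy: Introduction to Classical and Quantum Logical Information Theory.'' \textit{Entropy} 20 (9): 679.

\bibitem{ell:newlight}Ellerman, David. 2018. ``New Light on the Objective Indefiniteness or Literal Interpretation of Quantum Mechanics.'' arXiv:1812.09448.

\bibitem{ell:partitional}Ellerman, David. 2023. ``The New Partitional Approach to (Literally) Interpreting Quantum Mechanics.'' arXiv:2304.09644.

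\bibitem{gao}Gao, Li, and Cambyse Rouz\'{e}. 2022. ``Complete Entropic Inequalities for Quantum Markov Chains.'' \textit{Archive for Rational Mechanics and Analysis} 245: 183--238.

\bibitem{gioev}Gioev, Dimitri, and Israel Klich. 2006. ``Entanglement Entropy of Fermions in Any Dimension and the Widom Conjecture.'' \textit{Physical Review Letters} 96: 100503.

\bibitem{harremoes}Harremo\"{e}s, Peter, and Flemming Tops{\o}e. 2001. ``Inequalities between Entropy and Index of Coincidence Derived from Information Diagrams.'' \textit{IEEE Transactions on Information Theory} 47 (7): 2944--60.

\bibitem{lee}Lee, Kuan-Yi, and Ludovico Lami. 2026. ``Sharp Pairwise Reduction for Quantum Hypothesis Testing.'' arXiv:2609.28440.

\bibitem{nasreddine}Nasreddine, Hassan. 2026. ``Sharp Entropy Cost of Coherent Leakage Across a Block Decomposition.'' arXiv:2605.11024.

\bibitem{nussbaum}Nussbaum, Michael, and Arleta Szko{\l}a. 2009. ``The Chernoff Lower Bound for Symmetric Quantum Hypothesis Testing.'' \textit{Annals of Statistics} 37 (2): 1040--57.

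\bibitem{singha}Singha Roy, Sudipto, Silvia N. Santalla, Germ\'{a}n Sierra, and Javier Rodr\'{\i}guez-Laguna. 2021. ``Link Representation of the Entanglement Entropies for All Bipartitions.'' arXiv:2103.08929.

\bibitem{tamir}Tamir, Boaz, Ismael L. Paiva, Zohar Schwartzman-Nowik, and Eliahu Cohen. 2021. ``Quantum Logical Entropy: Fundamentals and General Properties.'' arXiv:2108.02726.

\bibitem{vidal}Vidal, Guifr\'{e}, Jos\'{e} I. Latorre, Enrique Rico, and Alexei Kitaev. 2003. ``Entanglement in Quantum Critical Phenomena.'' \textit{Physical Review Letters} 90: 227902.

\bibitem{yu}Yu, Chang-shui. 2017. ``Quantum Coherence via Skew Information and Its Polygamy.'' \textit{Physical Review A} 95: 042337.

\end{thebibliography}
\end{document}
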